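\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{\bf Supercritical percolation on transitive digraphs:\\ The order of the exponential decay rate and an expansion dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Bernoulli bond percolation on a locally finite, unimodular, transitive \emph{directed} graph $G$, and let $K$ be the set of vertices that can be reached from the origin. We show that if $G$ is nonamenable then
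\[
\bP_p(n\le |K|<\infty)\le e^{-c(p-p_c)^2n}
\]
for all $p>p_c$ and $n\ge1$, where $c>0$ depends only on the degree and the Cheeger constant. The exponent $2$ is optimal. We also prove the following:
\begin{enumerate}
\item The tail is exponential either at every $p\in(p_c,1)$ or at none, according to whether the finite sets that can be grown from a single vertex expand. In the first case we give an explicit rate, which is also valid on every nonamenable transitive undirected graph.
\item For directed graphs, exponential decay can fail without unimodularity.
\end{enumerate}
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite, transitive directed graph, or \textbf{digraph}, of out-degree $d$. Parallel edges are allowed, and connectedness refers to the underlying undirected graph. Under $\bP_p$ the edges are open independently with probability $p$. We write $x\to y$ if there is an open directed path from $x$ to $y$, and call $K_v=\{y:v\to y\}$ the \textbf{cluster} of $v$. Put $\theta(p)=\bP_p(|K_v|=\infty)$, $p_c=\sup\{p:\theta(p)=0\}$, and
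\[
\zeta(p)=-\limsup_{n\to\infty}\frac1n\log\bP_p(n\le|K_v|<\infty).
\]
An \textbf{undirected} graph is regarded as a digraph by replacing each edge with two opposite edges. The exploration of a cluster needs each edge in at most one direction, so $K_v$ then has the law of the usual bond percolation cluster.

For undirected graphs, finite supercritical clusters are now rather well understood. The case of $\mathbb Z^d$ goes back to Grimmett and Marstrand \cite{GM} and Kesten and Zhang \cite{KZ}. Hermon and Hutchcroft \cite{HH} proved that $\zeta(p)>0$ for all $p>p_c$ on every nonamenable transitive graph. Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST} extended this to all transitive graphs, with the isoperimetric profile in place of $n$, and M\"onch \cite{Mon} treated long-range models. Hutchcroft \cite{H22} showed that $\zeta(p)\asymp(p-p_c)^2$ near $p_c$ if the critical two-point function is a bounded operator on $\ell^2(V)$. A recent preprint of OpenAI \cite{OAI} verifies this hypothesis for every nonamenable quasi-transitive undirected graph.

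All of these arguments use the symmetry of the connectivity relation. For directed models there is the block construction of Bezuidenhout and Grimmett \cite{BG} in the Euclidean case, and Swart \cite{Swa} proved that a surviving contact process on a nonamenable group grows exponentially in expectation. We know of no counterpart of \cite{HH} for general digraphs. Even in the undirected case, these works do not bound the rate polynomially in $p-p_c$ with constants that are uniform over graphs. The proof in \cite{HH} is ineffective, and the constants obtained from \cite{H22,OAI} depend on the graph in an unspecified way. The constant in \cite{DERST} involves the probability that a ball, whose radius diverges as $p\downarrow p_c$, is entirely open.

Our main result addresses both points. For finite $S\subseteq V$, let $\partial S$ be the set of vertices outside $S$ that receive an edge from $S$. We call $G$ \textbf{nonamenable} if its Cheeger constant
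\[
\Phi=\inf\bigl\{|\partial S|/|S| : 0<|S|<\infty\bigr\}
\]
is positive. We call $G$ \textbf{unimodular} if it obeys the mass-transport principle: $\sum_yf(x,y)=\sum_yf(y,x)$ for every automorphism-invariant $f:V^2\to[0,\infty]$. All Cayley digraphs are unimodular. In a unimodular digraph equally many edges enter and leave each finite set, so it is nonamenable exactly when its underlying undirected graph is.

\begin{thm}\label{thm:main}
Let $G$ be a nonamenable, unimodular, transitive digraph. There is a constant $c=c(d,\Phi)>0$ such that
\[
\bE_p\Bigl[e^{c(p-p_c)^2|K_v|};\,|K_v|<\infty\Bigr]\le1
\qquad\text{and}\qquad
c\,(p-p_c)^2\le\zeta(p)\le\frac{d\,(p-p_c)^2}{p(1-p)}
\]
for every $p_c<p<1$.
\end{thm}

The proof shows along the way that the two-point function of such a digraph is bounded on $\ell^2(V)$ slightly above $p_c$. It does not use the results of \cite{HH,DERST,OAI}.

Nonamenability is not the exact condition for exponential decay in a digraph. Say that a finite set $S$ is \textbf{rooted} at $v\in S$ if each vertex of $S$ can be reached from $v$ by a directed path inside $S$, and define
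\[
h=\inf\bigl\{|\partial S|/|S| : S\text{ rooted}\bigr\}\ge\Phi .
\]
For undirected graphs $h>0$ is equivalent to nonamenability, but for digraphs it is weaker. For instance, in the Cayley digraph of the lamplighter group with generators $t$ (move) and $at$ (switch and move), the vertices reachable from any point form a binary tree. This digraph and its Cartesian product with $\mathbb Z$ have $\Phi=0$ and $h\ge1$. The next theorem contains both the main theorem of \cite{HH}, in an effective form, and its converse \cite[Corollary 1.2]{HH}.

\begin{thm}\label{thm:dichotomy}
Let $G$ be a transitive digraph that is unimodular or undirected, and let $p_c<p<1$.
\begin{enumerate}
\item If $h>0$ then $\bE_p[e^{\lambda|K_v|};|K_v|<\infty]\le1$, and hence $\zeta(p)\ge\lambda$, for
\[
\lambda=(d+1)^{-9}\Bigl(\frac{p-p_c}{8}\Bigr)^{12\log(d+1)/\log(1+h)}.
\]
\item If $h=0$ then $\zeta(p)=0$.
\end{enumerate}
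\end{thm}

The hypothesis that $G$ is unimodular or undirected cannot be removed.

\begin{prop}\label{prop:example}
There is a transitive digraph with $\Phi\ge1$ such that $\zeta(p)=0$ for some $p\in(p_c,1)$.
\end{prop}

\subsection{Analyticity and isoperimetry}

The two main applications in \cite{HH} carry over to digraphs. Call $S$ \textbf{openly rooted} at $v$ if it is rooted at $v$ in the digraph of open edges.

\begin{corollary}\label{cor}
Let $G$ be a transitive digraph with $h>0$ that is unimodular or undirected.
\begin{enumerate}
\item If $|f(S)|\le e^{o(|S|)}$ then $\bE_p[f(K_v);|K_v|<\infty]$ is analytic on $(p_c,1)$. In particular $\theta$ is analytic there.
\item For each $p_c<p<1$ there is $\alpha>0$ such that, almost surely, all but finitely many sets $S$ that are openly rooted at $v$ have more than $\alpha|S|$ outgoing open edges.
\end{enumerate}
\end{corollary}

\paragraph{About the proof and organization.}
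Both lower bounds on $\zeta$ start from one sprinkling inequality, Proposition~\ref{prop:sprinkle}. It reduces exponential decay to a first moment estimate on the number of edges by which a finite set is joined to a sparse random set. It is a ghost field version of an argument of Hutchcroft \cite{H23} that is also used in \cite{DERST}; finite clusters are used as targets in a related way in \cite{Mon}.

For Theorem~\ref{thm:main}, proved in Section~\ref{sec:main}, the first moment estimate comes from an operator norm bound. Here we borrow an important idea from \cite{OAI}: by repeated amplification, one can spread out the endpoint of a connection much faster than the cost of doing so grows. In \cite{OAI} this is implemented by exchanging pieces of independent configurations, and is followed by estimates on the triangle diagram and a deformation of the model. We replace all of this by the Harris inequality and a bound on multiplicities, neither of which depends on edge directions.

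Section~\ref{sec:dichotomy} proves Theorem~\ref{thm:dichotomy} by a separate argument. Section~\ref{sec:rest} proves Corollary~\ref{cor} and Proposition~\ref{prop:example}, and Section~\ref{sec:closing} lists what we were unable to prove.

\section{Proof of the main theorem}\label{sec:main}

In this section and the next, $G$ is unimodular or undirected and $p_c<1$. All in-degrees then equal $d$, and we put $D=d+1$. An edge $e$ has tail $e^-$ and head $e^+$, and $\partial_ES$ is the set of edges leaving $S$. Let $K_v^-=\{x:x\to v\}$ be the backward cluster, and let $\theta^-(p)=\bP_p(|K_v^-|=\infty)$.

The matrix $T_p(x,y)=\bP_p(x\to y)$ has all row and column sums equal to $\chi(p)=\bE_p|K_v|$. We write $\|\cdot\|$ for the operator norm on $\ell^2(V)$, so that $\|T_p\|\le\chi(p)$. The Harris and BK inequalities hold as usual. We first record the directed versions of some standard facts.

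\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item $1/d\le p_c\le1/(1+h)$.
\item $\chi(p)<\infty$ for $p<p_c$, and $\theta(p),\theta^-(p)\ge p-p_c$ for $p>p_c$.
\item If $q<p$ and $\delta=(p-q)/(1-q)$, then $\|T_p\|\le\|T_q\|/(1-d\delta\|T_q\|)$ whenever the denominator is positive, and likewise with $\chi$ in place of the norm. Moreover, $\chi$ is continuous on $[0,p_c)$ and diverges as $p\uparrow p_c$.
\item For $m\ge2$, the $m$th moments of $|K_v|$ and $|K_v^-|$ are at most $(2m-3)!!\,\chi(p)^{2m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The lower bound follows by counting paths. For the upper bound \cite{BS}, explore $K_v$ by testing only edges that lead to undiscovered vertices. If $|K_v|=n$, we see $n-1$ open and at least $hn$ closed edges. When $p>1/(1+h)$, the law of large numbers shows that with positive probability this happens for no $n$.

2. We follow \cite{DCT}. The reversed digraph has the same $\chi$, so it is enough to show that $\chi(t)=\infty$ implies $\theta(p)\ge p-t$ for $p>t$. For finite $W\ni v$ put $\varphi_t(W)=t\sum_{e\in\partial_EW}\bP_t(v\to e^-\text{ in }W)$. Let $\chi_m$ be the expected number of vertices reached from $v$ in at most $m$ steps. Cutting a path at its first exit from $W$, BK gives $\chi_m\le|W|+\varphi_t(W)\chi_m$. Hence $\varphi_t(W)\ge1$.

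Now let $\Lambda\ni v$ be finite, and let $W$ be the set of $x\in\Lambda$ with $x\not\to\Lambda^c$. The event $\{W=W_0\}$ is independent of the edges inside $W_0$. So for $u\ge t$, Russo's formula gives
\[
\frac{d}{du}\bP_u(v\to\Lambda^c)=\frac{\bE_u[\varphi_u(W);v\in W]}{u(1-u)}\ge\frac{\bP_u(v\not\to\Lambda^c)}{1-u}.
\]
Integrate and let $\Lambda\uparrow V$.

3. Write $p$-percolation as the union of independent $q$- and $\delta$-percolations. With $\mathbf A$ the adjacency matrix, BK gives $T_p\le\sum_{k\ge0}(\delta T_q\mathbf A)^kT_q$ entrywise \cite{H19}. This proves both inequalities. They show that $\chi$ is right-continuous below $p_c$ and cannot remain bounded as $p\uparrow p_c$. Left-continuity follows from monotone convergence.

4. This is the tree-graph inequality of Aizenman and Newman \cite{AN}. Its proof is unchanged if the trees are directed away from $v$, or towards $v$ for $K_v^-$.
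\end{proof}

Let $\cG\subseteq V$ be a \textbf{ghost field} \cite{AB}, containing each vertex with probability $s$, independently of everything else. For finite $S$, let $\Psi(S)$ be the number of edges $e\in\partial_ES$ such that $e^+$ is joined to $\cG$ by an open path, possibly of length zero, that avoids $S$. Let $F_{q,s}(S)$ be the expectation of $\Psi(S)$ in $q$-percolation. Theorem~\ref{thm:main} rests on the following two propositions.

\begin{prop}\label{prop:sprinkle}
If $0<q<p<1$ and $0<s\le1/2$, then
\[
\bE_p\Bigl[\exp\bigl((p-q)F_{q,s}(K_v)-2s|K_v|\bigr);\,|K_v|<\infty\Bigr]\le1.
\]
\end{prop}

\begin{prop}\label{prop:norm}
Let $G$ be unimodular and nonamenable. There is $\chi_0=\chi_0(d,\Phi)$ such that $\|T_p\|\le\chi(p)^{1/4}$ whenever $p<p_c$ and $\chi(p)\ge\chi_0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound $F_{q,s}$ in terms of $\|T_q\|$ by a last-exit decomposition, in the spirit of \cite{H22}. Let $M=\bP_q(v\to\cG)$. For $z\in S$ put
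\[
\phi(z)=s+\sum_{e\in\partial_ES:\,e^-=z}\bP_q(e^+\to\cG\text{ avoiding }S)\le DM,
\]
and put $\phi=0$ off $S$. Cutting a path from $x\in S$ to $\cG$ at its last vertex in $S$, BK gives $M\le T_q\phi(x)$. Summing over $x\in S$ yields
\[
M|S|\le\|T_q\|\,|S|^{1/2}\|\phi\|_2\le\|T_q\|\,|S|^{1/2}\bigl(DM(s|S|+F_{q,s}(S))\bigr)^{1/2},
\]
and therefore
\begin{equation}\label{eq:lastexit}
F_{q,s}(S)\ge\Bigl(\frac{M}{D\|T_q\|^2}-s\Bigr)|S|.
\end{equation}

If $q<p_c$ then $M/s\to\chi(q)$ as $s\downarrow0$, and we claim that
\begin{equation}\label{eq:chi}
(p_c-q)\chi(q)\le3D\|T_q\|^2.
\end{equation}
If not, we could choose $p\in(q,p_c)$ and $s>0$ so that, by \eqref{eq:lastexit}, the exponent in Proposition~\ref{prop:sprinkle} is strictly positive. This is impossible, since $K_v$ is finite almost surely at $p$.

Let $b\ge\chi_0$ be a large constant depending on $d$ and $\Phi$, and choose $q_0<p_c$ with $\chi(q_0)=b$. Then $\|T_{q_0}\|\le b^{1/4}$ by Proposition~\ref{prop:norm}, so $p_c-q_0\le3Db^{-1/2}$ by \eqref{eq:chi}. Since $1-q_0\ge\Phi/(1+\Phi)$, Lemma~\ref{lem:standard}(3) shows that if $b$ is large enough then
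\[
\|T_q\|\le2b^{1/4}\qquad\text{for all }q\le p_c+b^{-1/2}.
\]
Given $p=p_c+\eps$, take $q=p_c+\eps b^{-1/2}/2$ and $s=\eps^2/(64Db)$. Then $p-q\ge\eps/2$ and $M\ge\theta(q)\ge\eps b^{-1/2}/2$. Thus \eqref{eq:lastexit} gives $(p-q)F_{q,s}(S)\ge3s|S|$ for every finite $S$. Proposition~\ref{prop:sprinkle} now gives the exponential moment bound, and with it the lower bound on $\zeta$, for $c=1/(64Db)$.

For the upper bound, explore $K_v$ by revealing the $d$ outgoing edges of each discovered vertex. The event $\{|K_v|=n\}$ is determined by the first $dn$ edges revealed. Applying Cauchy--Schwarz to their likelihood ratio gives
\[
\bP_q(|K_v|=n)^2\le\bP_p(|K_v|=n)\exp\Bigl(\frac{dn(p-q)^2}{p(1-p)}\Bigr).
\]
If $\zeta(p)$ exceeded the stated bound, $\chi(q)$ would therefore remain bounded as $q\uparrow p_c$. This contradicts Lemma~\ref{lem:standard}(3).
\end{proof}

\subsection{Sprinkling against a ghost field}

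\begin{proof}[Proof of Proposition~\ref{prop:sprinkle}]
Let $\omega$ and $\xi$ be independent percolations with parameters $q$ and $\delta=(p-q)/(1-q)$, so that $\omega\cup\xi$ has parameter $p$. We compute $K_v$ in $\omega\cup\xi$ and $\Psi$ in $\omega$. Let $C$ be the set of vertices with an $\omega$-open path to $\cG$. Let $H$ be the set of vertices reached from $v$ by $(\omega\cup\xi)$-open paths that avoid $C$, with $H=\emptyset$ if $v\in C$. For finite $S\ni v$ put $\mathscr A_S=\{K_v=S,\ S\cap\cG=\emptyset\}$.

Every edge from $V\setminus C$ to $C$ is $\omega$-closed. Hence $\mathscr A_S$ occurs if and only if $H=S$ and all edges from $S$ to $C$ are $\xi$-closed. In that case there are exactly $\Psi(S)$ such edges, because open paths to $\cG$ stay in $C$. Given $\omega$ and $\cG$, the set $H$ does not depend on the $\xi$-states of edges with head in $C$. It follows that
\[
\bP(H=S)=\bE\bigl[(1-\delta)^{-\Psi(S)};\mathscr A_S\bigr].
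\]
The event $\mathscr A_S$ depends on $\cG\cap S$ and on the edges with tail in $S$, so it is independent of $\Psi(S)$. By Jensen's inequality,
\[
\bP(H=S)\ge\bP_p(K_v=S)\,(1-s)^{|S|}e^{\delta F_{q,s}(S)}.
\]
Sum over $S$, using $\delta\ge p-q$ and $1-s\ge e^{-2s}$.
\end{proof}

\subsection{Counting rare subclusters}\label{sec:rare}

For the rest of this section $G$ is unimodular. Let $p'\le p<p_c$ and $b$ satisfy
\begin{equation}\label{eq:scales}
\chi(p')\le b\le\chi\le b^{1000},\qquad\text{where }\chi=\chi(p),
\end{equation}
and put $N=\chi^3$ and $L=b^3$. Couple the two parameters monotonically by uniform edge labels. We write $K_x$ and $K_x'$ for the clusters at $p$ and $p'$ respectively.

Call $w$ \textbf{tame} if $|K_w|\le N$ and the forward and backward $p'$-clusters of every vertex of $K_w$ have at most $L$ vertices. Otherwise call $w$ \textbf{wild}. For each $m$ there is a universal constant $C_m$ such that
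\begin{equation}\label{eq:wild}
\bE\bigl[|K_w|^m;\,w\text{ wild}\bigr]\le C_mb^{-m}.
\end{equation}
Indeed, by Lemma~\ref{lem:standard}(4), both $\bP(|K_w|>N)$ and the probability that a given vertex has an oversized $p'$-cluster decay faster than any power of $b$. Meanwhile the moments of $|K_w|$ and $|K_w^-|$ are polynomial in $b$. By mass transport, the expected number of vertices of $K_w$ with an oversized $p'$-cluster is $\bE[|K_w^-|;\,w\text{ has an oversized $p'$-cluster}]$. So \eqref{eq:wild} follows from Cauchy--Schwarz.

Let $\mathscr H$ be any collection of pairs $(z,C)$ with $z\in C\subseteq V$ and $C$ finite. Call $z$ \textbf{marked} if $(z,K_z')\in\mathscr H$, and put
\[
\beta(x)=\bE\,\#\{z : z\text{ is marked and }x\in K_z'\}.
\]
For $\Omega\subseteq V$, let $K_w^\Omega$ be the set of vertices reached from $w$ by $p$-open paths inside $\Omega$. It is empty if $w\notin\Omega$.

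\begin{lemma}\label{lem:rare}
If $\beta\le\delta$ on $\Omega$, then for every integer $k\ge1$,
\[
\bP\bigl(w\text{ is tame and }K_w^\Omega\text{ has at least }kL^2\text{ marked vertices}\bigr)\le(N\delta)^{k-1}\sum_xT_p(w,x)\beta(x).
\]
\end{lemma}

\begin{proof}
If $w$ is tame and $z\in K_w$, then $K_z'$ meets $K_y'$ for at most $L^2$ vertices $y$. On the event in question we can therefore choose $k$ marked vertices $z_a\in K_w^\Omega$ whose clusters $C_a=K'_{z_a}$ are disjoint.

List $K_w^\Omega$ as $v_1,v_2,\ldots$ by a fixed exploration rule, revealing at step $i$ the labels of the edges with tail $v_i$. Let $t_a$ be the first $i$ with $v_i\in C_a$. After reordering, $t_1<\dots<t_k\le N$.

Fix such times, and fix pairs $(z_a,C_a)\in\mathscr H$ with the $C_a$ disjoint. Let $\mathscr E_a$ be the event that, for all $j\le a$, we have $K'_{z_j}=C_j$ and the exploration first visits $C_j$ at time $t_j$. The event $\{K'_{z_a}=C_a\}$ depends only on edges with tail in $C_a$. The event
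\[
\mathscr E_{a-1}\cap\{v_{t_a}=x\}\cap\{v_i\notin C_a\text{ for all }i<t_a\}
\]
depends only on the other edges. Summing over $(z_a,C_a)$ therefore gives
\[
\sum_{(z_a,C_a)}\bP(\mathscr E_a)\le\sum_x\bP(\mathscr E_{a-1},\,v_{t_a}=x)\,\beta(x).
\]
For $a\ge2$ the right side is at most $\delta\,\bP(\mathscr E_{a-1})$. For $a=1$ its sum over $t_1$ is at most $\sum_xT_p(w,x)\beta(x)$. There are at most $N^{k-1}$ choices for the remaining times.
\end{proof}

\subsection{Spreading out the two-point function}

Call a matrix $Q\ge0$ on $V$ \textbf{$b$-admissible} if it is automorphism-invariant, has row sums $1$, and satisfies
\[
Q\le b^{100}\,T_{p'}\quad\text{entrywise, for some }p'<p_c\text{ with }\chi(p')\le b.
\]
Its column sums are then $1$ too. Let $\rho(b)$ be the infimum of $\|Q\|$ over such $Q$. This is a nonincreasing function of $b$.

\begin{prop}\label{prop:spread}
If $G$ is nonamenable, then for each $m$ we have $\rho(b)<b^{-m}$ for all $b\ge b_0(m,d,\Phi)$.
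\end{prop}

\begin{proof}
Let $P=(I+\mathbf A/d)/2$. For real $f$ we have $\|Pf\|_2^2\le\frac12\|f\|_2^2+\frac1{2d}\langle f,\mathbf Af\rangle$. So Cheeger's inequality \cite[Chapter 6]{LP} for the underlying undirected graph bounds $\|P\|$ away from $1$ in terms of $d$ and $\Phi$. For $p'=1/(2d)$ we have $\chi(p')\le2$ and $P^k\le(2d)^kT_{p'}$. Hence $\rho(b)\to0$, at a rate depending only on $d$ and $\Phi$. We will show that
\begin{equation}\label{eq:recursion}
\rho(b^{99})\le2\rho(b)^{100}
\end{equation}
for all $b$ larger than a universal constant. Iterating from a value $b_1$ with $\rho(b_1)\le1/4$ then gives $\rho(b_1^{99^i})\le2^{-100^i}$, which proves the proposition.

Let $Q$ be $b$-admissible with parameter $p'$, and choose $p$ with $\chi=\chi(p)=b^{11}$. Then \eqref{eq:scales} holds and $N=b^{33}$. Put $a(z,y)=Q(z,y)/T_{p'}(z,y)\le b^{100}$, with $0/0=0$, and define
\[
\kappa(x,y)=\frac1\chi\sum_{z\in K_x}a(z,y)\one(y\in K_z'),\qquad W(z)=\sum_{y\in K_z'}a(z,y),\qquad Y(x)=\sum_{z\in K_x}W(z).
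\]
The entries of the random matrix $\kappa$ are sums of products of increasing functions of the two configurations. By the Harris inequality, its $100$th matrix power satisfies
\[
\bE\,\kappa^{100}\ge R:=(T_pQ/\chi)^{100}
\]
entrywise. The matrix $R$ is invariant, has row sums $1$, and has $\|R\|\le\|Q\|^{100}$. The $x$th row of $\kappa$ is supported on $K_x$ and has sum $Y(x)/\chi$, and $Y(x')\le Y(x)$ for $x'\in K_x$. Consequently the $x$th row of $\kappa^{100}$ is supported on $K_x$, and
\begin{equation}\label{eq:rows}
\sum_y\kappa^{100}(x,y)\le(Y(x)/\chi)^{100}\le\bigl(b^{100}|K_x|^2\bigr)^{100}.
\end{equation}

The key point is that $Y(x)$ is rarely much larger than a single one of its summands can be, so that dividing by $\chi$ is a real gain. Mark $z$ if $W(z)\ge b^{67}$ and $|K_z'|\le L$. Since $\bE W(z)=1$, Markov's inequality and mass transport give $\beta\le Lb^{-67}=b^{-64}$.

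Let $\mathscr G_x$ be the event that $x$ is tame and $K_x$ has fewer than $1000L^2$ marked vertices. On $\mathscr G_x$,
\[
Y(x)\le Nb^{67}+1000L^2\cdot Lb^{100}\le2000\,b^{109},
\]
so the row sum in \eqref{eq:rows} is at most $t:=(2000\,b^{98})^{100}$. By Lemma~\ref{lem:rare} with $\Omega=V$, the probability that $x$ is tame but $\mathscr G_x$ fails is at most $b^{-31000}$. On that event the row sum is at most $b^{16600}$. Together with \eqref{eq:wild} and \eqref{eq:rows}, this shows that for large $b$,
\[
\sum_y\bE\bigl[\kappa^{100}(x,y);\mathscr G_x^c\bigr]\le\tfrac12 .
\]

On the other hand, $\bE[\kappa^{100}(x,y);\mathscr G_x]\le tT_p(x,y)$. Thus the entrywise minimum of $R$ and $tT_p$ has row sums at least $1/2$. Normalizing it gives an invariant matrix $Q'$ with row sums $1$ such that $Q'\le2tT_p$ and $\|Q'\|\le2\|Q\|^{100}$. For large $b$ we have $2t\le(b^{99})^{100}$, and also $\chi(p)\le b^{99}$. So $Q'$ is $b^{99}$-admissible, which proves \eqref{eq:recursion}.
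\end{proof}

\subsection{Bounding the operator norm}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
Write $T=T_p$, $\chi=\chi(p)$ and $b=\chi^{1/1000}$, and assume that $\chi$ is large. By Proposition~\ref{prop:spread} there is a $b$-admissible $Q$, with parameter $p'\le p$, such that $\|Q\|\le\chi^{-7}$. We use the notation of Section~\ref{sec:rare}. We first prove that for all finite $S,S'\subseteq V$,
\begin{equation}\label{eq:sets}
\langle\one_S,T\one_{S'}\rangle\le13b^{109}|S'|+\chi^{-1}|S|.
\end{equation}
The idea is to extend each connection from $S$ to $S'$ backwards, through a region far from $S$. This produces many connections into $S'$, and each of them is counted only a few times.

Mark $y$ if $K_y'$ meets $S$. By mass transport,
\[
\sum_x\beta(x)\le\sum_{z\in S}\sum_y\bE\bigl[|K_y'|;z\in K_y'\bigr]=|S|\,\bE|K_v'|^2\le\chi|S|.
\]
So the set $U=\{x:\beta(x)>\chi^{-4}\}$ has at most $\chi^5|S|$ vertices. Put $\Omega=V\setminus U$, and define
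\[
X(w)=\#\{(y,z):y\in K_w^\Omega,\ z\in K_y'\cap S\},\qquad
\Sigma=\sum_w\bE\bigl[X(w)\,|K_w\cap S'|\bigr].
\]

\emph{Lower bound on $\Sigma$.} Let $\chi^\Omega(y)=\sum_w\bP(y\in K_w^\Omega)$. A path that is not contained in $\Omega$ visits $U$, so BK gives $\chi^\Omega(y)\ge\chi\,(1-\sum_{u\in U}T(u,y))$. If $(y,z)$ is counted by $X(w)$, then $K_z\subseteq K_w$. The Harris inequality and the bound $T_{p'}\ge b^{-100}Q$ therefore yield
\begin{align*}
\Sigma&\ge\sum_{z\in S}\sum_y\chi^\Omega(y)\,T_{p'}(y,z)\,T\one_{S'}(z)\\
&\ge b^{-100}\chi\Bigl(\langle\one_S,T\one_{S'}\rangle-\chi\langle\one_U,TQ\one_S\rangle\Bigr)
\ge b^{-100}\chi\Bigl(\langle\one_S,T\one_{S'}\rangle-\chi^{-2}|S|\Bigr).
\end{align*}
Here we used that $Q$ has column sums $1$, that $T\one_{S'}\le\chi$, and that $\langle\one_U,TQ\one_S\rangle\le\chi\|Q\|(|U||S|)^{1/2}$.

\emph{Upper bound on $\Sigma$.} We split into three cases.
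\begin{itemize}
\item If $w$ is tame and $K_w^\Omega$ has fewer than $13L^2$ marked vertices, then $X(w)\le13L^3$. This case contributes at most $13b^9\chi|S'|$.
\item If $w$ is tame and there are at least $13L^2$ marked vertices, then $X(w)|K_w\cap S'|\le N^3$. By Lemma~\ref{lem:rare}, this case contributes at most $N^3\chi^{-12}\cdot\chi\sum_x\beta(x)\le\chi^{-1}|S|$.
\item If $w$ is wild, we use $X(w)|K_w\cap S'|\le|K_w|^2|K_w\cap S|$. By mass transport and \eqref{eq:wild}, this case contributes at most $|S|\,\bE[|K_v|^3;v\text{ wild}]\le\chi^{-1}|S|$.
\end{itemize}
Comparing the two bounds proves \eqref{eq:sets}. The same argument applies to the reversed digraph and the transpose of $Q$, so \eqref{eq:sets} also holds for the transpose of $T$.

Finally, let $f,g\ge0$ be finitely supported unit vectors, and put $S_s=\{f>s\}$ and $S'_t=\{g>t\}$. Then
\[
\langle f,Tg\rangle=\int_0^\infty\!\!\int_0^\infty\langle\one_{S_s},T\one_{S_t'}\rangle\,ds\,dt,\qquad
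\int_0^\infty s|S_s|\,ds=\int_0^\infty t|S_t'|\,dt=\tfrac12 .
\]
On the region $s\le t/\chi$ the integrand is at most $\chi|S_t'|$, which contributes at most $1/2$. By \eqref{eq:sets}, the region $t/\chi\le s\le t$ contributes at most $(13b^{109}+1)/2$. The region $s\ge t$ is handled in the same way using the transpose. Thus $\|T\|\le13\chi^{0.109}+2\le\chi^{1/4}$ for large $\chi$.
\end{proof}

\section{The expansion dichotomy}\label{sec:dichotomy}

Let $B_r(S)$ be the set of vertices that can be reached from $S$ by a directed path in $G$ of length at most $r$. Forward and backward balls of radius $r$ have at most $D^r$ vertices. Since $1/d\le p_c<1$, we have $D\ge3$.

\subsection{An explicit rate}

For each $y$, list the backward cluster of $y$ in breadth-first order. That is, start with $y$; at step $i$, reveal the edges into the $i$th entry and append the new tails of the open ones. Ties are broken by i.i.d.\ uniform vertex labels, sampled independently for each $y$. Let $R_y(m)$ be the set of the first $m$ entries, or of all entries if there are fewer.

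Each vertex of $R_y(m)$ has an open path to $y$ inside $R_y(m)$. Each open edge with head in $R_y(m)$ has its tail in $R_y(Dm)$. If $G$ is unimodular then
\begin{equation}\label{eq:mtp}
\sum_y\bP_q(x\in R_y(m))=\bE_q|R_v(m)|\in[\theta^-(q)m,\,m].
\end{equation}

\begin{lemma}\label{lem:layers}
Let $G$ be unimodular, let $q>p_c$ and $r\ge1$, and put $n=D^{3r+1}$. For every finite $S$,
\[
\sum_y\bP_q\bigl(R_y(n)\cap S\ne\emptyset\bigr)\ge\tfrac12\theta^-(q)\,|B_r(S)|.
\]
\end{lemma}

\begin{proof}
For $0\le j\le r$ put $k_j=D^{2j+1}$ and $m_j=D^{3r+1-j}$, and define
\[
\Lambda_j(y)=\bE\min\bigl\{1,\,|R_y(m_j)\cap B_j(S)|/k_j\bigr\}.
\]
Since $m_r=k_r$, \eqref{eq:mtp} gives $\sum_y\Lambda_r(y)\ge\theta^-(q)|B_r(S)|$. Also $\Lambda_0(y)\le\bP(R_y(n)\cap S\ne\emptyset)$. As $\sum_{j\ge0}D^{-j-1}\le1/2$, it suffices to prove that
\begin{equation}\label{eq:layer}
\Lambda_j(y)\ge(1-D^{-j-1})\Lambda_{j+1}(y).
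\end{equation}

For each $z\in B_{j+1}(S)\setminus B_j(S)$, fix an edge into $z$ from a vertex $\sigma(z)\in B_j(S)$, and let $\eta_z$ be its state. For $z\in B_j(S)$, put $\sigma(z)=z$ and let $\eta_z$ be an independent Bernoulli($q$) variable. Let $\nu=\min\{k_{j+1},|R_y(m_{j+1})\cap B_{j+1}(S)|\}$, and let $Z$ be the sum of $\eta_z$ over the first $\nu$ entries $z$ that lie in $B_{j+1}(S)$.

Each $\eta_z$ is revealed only after $z$ is listed. So $Z-q\nu$ is a sum of martingale differences, with mean zero and variance at most $q\bE\nu$. Since $\sigma$ is at most $D$-to-one, $|R_y(m_j)\cap B_j(S)|\ge Z/D$.

Put $a=qk_{j+1}$ and $t=\sqrt a/2$, and note that $a\ge Dk_j=D^{2j+2}$ and $a\ge q\nu$. The inequality $(x-t)_+\le x^2/(4t)$ gives $\min\{Z,a+t\}\ge Z-(Z-q\nu)^2/(4t)$. Hence
\[
\Lambda_j(y)\ge\frac{\bE\min\{Z,a+t\}}{a+t}\ge\frac{q\bE\nu}{a}\cdot\frac{1-1/(4t)}{1+t/a}\ge\Lambda_{j+1}(y)\,(1-a^{-1/2}),
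\]
which implies \eqref{eq:layer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(1)]
Let $q>p_c$, $r\ge1$ and $s=D^{-6r-3}$. We claim that for every finite $S$,
\begin{equation}\label{eq:F}
F_{q,s}(S)\ge s\bigl(\tfrac14(q-p_c)|B_r(S)|-|S|\bigr).
\end{equation}

Suppose first that $G$ is unimodular, and write $R_y=R_y(n)$ with $n=D^{3r+1}$. Call $y\in\cG$ \emph{good} if $R_y$ meets $S$ and is disjoint from $R_{y'}$ for all other $y'\in\cG$. The good vertices outside $S$ are reached from $S$ by disjoint open paths. The last exits of these paths from $S$ are distinct edges counted by $\Psi(S)$.

The event $\{R_y=C\}$ depends only on the edges with head in $C$ and the labels for $y$. For $y'\ne y$, the event $\{R_{y'}\cap C\ne\emptyset\}$ depends only on the other edges and the labels for $y'$. So the two events are independent. By \eqref{eq:mtp}, the probabilities of the latter events sum over $y'$ to at most $n^2$. Hence $y$ is good with probability at least $s(1-sn^2)\bP(R_y\cap S\ne\emptyset)$. Since $sn^2\le1/2$, the claim follows from Lemma~\ref{lem:layers} and Lemma~\ref{lem:standard}(2).

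Now suppose that $G$ is undirected, so that $F=F_{q,s}(S)$ can be computed in ordinary bond percolation. For $x\notin S$, let $C_x$ be the cluster of $x$ in $V\setminus S$, and let $u(x)=\bP(C_x\cap\cG\ne\emptyset)$. Since $1-(1-s)^k\ge sk(1-s)^k$, we have $u(x)\ge s\sum_y\bP(x\in C_y,\,C_y\cap\cG=\emptyset)$.

If $y\notin S$ lies in an infinite cluster and $C_y$ misses $\cG$, then almost surely $C_y$ is finite and so meets $\partial S$. Summing over $x\in\partial S$ therefore gives
\[
F\ge s\sum_{y\in B_r(S)\setminus S}\bigl(\theta(q)-u(y)\bigr).
\]
Each such $y$ is joined to some $x\in\partial S$ by a path of length less than $r$ that avoids $S$, and $u(y)\le q^{-r}u(x)\le D^ru(x)$ by Harris. The values $u(y)$ thus sum to at most $D^{2r}F\le F/s$. We obtain $2F\ge s\theta(q)(|B_r(S)|-|S|)$, which implies \eqref{eq:F}.

To finish, write $p=p_c+\eps$, and take $q=p_c+\eps/2$ and $r=\lceil2\log(8/\eps)/\log(1+h)\rceil$. If $S$ is rooted then so is every $B_j(S)$, whence $|B_r(S)|\ge(1+h)^r|S|\ge64\eps^{-2}|S|$. Then \eqref{eq:F} gives $(p-q)F_{q,s}(S)\ge3s|S|$. A finite cluster is rooted, so Proposition~\ref{prop:sprinkle} yields $\bE_p[e^{s|K_v|};|K_v|<\infty]\le1$. Finally, $s\ge\lambda$ by the choice of $r$.
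\end{proof}

\subsection{The converse}

We will build a large finite cluster by forcing a thin part of a nearly closed set to be open. The difficulty in a digraph is to reach this part cheaply from the root.

\begin{lemma}\label{lem:steiner}
Let $G$ be unimodular. For every integer $J\ge1$ there is a constant $C$ with the following property. If $W$ is rooted at $v$ and $v\in X\subseteq W$, then there is a set $A$ rooted at $v$ with $X\subseteq A\subseteq W$ and
\[
|A|\le|W|/J+C(|X|+|\partial W|).
\]
\end{lemma}

\begin{proof}
By transitivity there is an integer $c_0\ge1$ such that every edge that lies on a directed cycle has a return path of length at most $c_0$. Since $p_c<1$, the directed spheres about $v$ have sizes tending to infinity. Otherwise there would be infinitely many disjoint cutsets of bounded size. So we can choose $\ell$ such that, with $m=c_0J\ell$, we have $|B_\ell(v)|\ge J^2(2m+1)$.

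Let $A$ be a smallest set rooted at $v$ with $X\subseteq A\subseteq W$, and fix a spanning tree of $A$ directed away from $v$. All of its leaves lie in $X$. So at most $2|X|$ vertices are \emph{special}, meaning that they lie in $X$ or have two or more children. Let $P$ be the set of $z\in A$ such that $B_m(z)\subseteq W$ and none of $z$ and its $m$ nearest ancestors is special. Then $|A\setminus P|\le D^m(2|X|+|\partial W|)$, and it remains to show that $|P|\le|W|/J$.

If $y,z\in P$ are distinct and $z\in B_m(y)$, then $y$ is a descendant of $z$ or one of its $m$ nearest ancestors. Otherwise we could replace those $m$ ancestors by the interior of a path from $y$ to $z$, and obtain a smaller set with the same properties.

Suppose now that $z\in B_{J\ell}(y)$ and that $y$ is a descendant of $z$. Then each edge of a shortest path from $y$ to $z$ lies on a directed cycle, so $y\in B_m(z)$. By the previous paragraph, $z$ is one of the $m$ nearest ancestors of $y$. Altogether, there are at most $(2m+1)|P|$ pairs $(y,z)\in P^2$ with $z\in B_{J\ell}(y)$.

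Consider the Markov chain $x_0,\dots,x_J$ that jumps from $x$ to a uniform element of $B_\ell(x)$, started from counting measure. By mass transport, counting measure is stationary. The transition probabilities over one or more steps are at most $1/|B_\ell(v)|$.

Let $H$ be the number of visits to $P$. If $H\ge1$ then $x_J\in W$, so $H\le\one(x_J\in W)+\binom H2$. Integrating gives
\[
(J+1)|P|\le|W|+\binom{J+1}2\frac{(2m+1)|P|}{|B_\ell(v)|}\le|W|+|P|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(2)]
Amenable transitive undirected graphs are unimodular \cite{SW}, so we may assume that $G$ is unimodular. Write $\theta^-=\theta^-(p)>0$. Fix $J$, let $C$ be as in Lemma~\ref{lem:steiner}, and fix an integer $r\ge CJ$. Since $h=0$, there are sets $W$ rooted at $v$ with $|\partial W|/|W|\to0$. As $\partial W\ne\emptyset$, we also have $|W|\to\infty$ along this sequence.

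Sort the vertices of $W$ by their directed distance from $v$ within $W$, modulo $r$. Let $X$ consist of $v$ and the smallest class. Then $W\subseteq B_r(X)$ and $|X|\le1+|W|/r$. Far enough along the sequence, Lemma~\ref{lem:steiner} therefore provides a set $A\subseteq W$, rooted at $v$, with $|A|\le3|W|/J$ and $W\subseteq B_r(A)$.

Let $Y\le|W|$ be the number of vertices reached from $A$ by open paths inside $W$, and let $n=D^{3r+1}$. If $R_y(n)$ meets $A$, then either $y$ is counted by $Y$ or $y\in B_n(\partial W)$. So by Lemma~\ref{lem:layers}, eventually
\[
\bE Y\ge\tfrac12\theta^-|W|-D^n|\partial W|\ge\tfrac14\theta^-|W|,
\]
and hence $\bP(Y\ge\theta^-|W|/8)\ge\theta^-/8$. Require in addition that a spanning tree of $A$ directed away from $v$ be open, and that $\partial_EW$ be closed. By Harris and independence,
\[
\bP_p\bigl(\theta^-|W|/8\le|K_v|<\infty\bigr)\ge\frac{\theta^-}8\,p^{3|W|/J}(1-p)^{d|\partial W|}.
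\]
Thus $\zeta(p)\le24\log(1/p)/(J\theta^-)$, and $J$ was arbitrary.
\end{proof}

\section{Proofs of the corollary and the counterexample}\label{sec:rest}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $p_c<p<1$, and let $\lambda$ be as in Theorem~\ref{thm:dichotomy}.

For the first part we use Kesten's argument \cite{Kes}. The probability $\bP_p(K_v=S)$ is a polynomial $\pi_S(p)$, obtained by summing over configurations of the $d|S|$ edges with tail in $S$. For complex $z$, a term-by-term comparison gives
\[
|\pi_S(z)|\le\pi_S(p)\exp\Bigl(\frac{d|S|\,|z-p|}{p(1-p)}\Bigr).
\]
Hence $\sum_Sf(S)\pi_S(z)$ converges uniformly on the disc $|z-p|\le\lambda p(1-p)/(2d)$.

For the second part we use Pete's argument from the appendix of \cite{CP}. For $0<t<1$, the probability that $S$ is openly rooted at $v$ and has at most $\alpha|S|$ outgoing open edges is at most
\[
t^{-\alpha|S|}\Bigl(1+\frac{tp}{1-p}\Bigr)^{d|S|}\bP_p(K_v=S).
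\]
Choosing first $t$ and then $\alpha$ small makes this at most $e^{\lambda|S|}\bP_p(K_v=S)$, which is summable over $S$. The claim follows from Borel--Cantelli.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $\mathbb T$ be the $3$-regular tree with a distinguished end, so that each vertex $x$ has a parent $x^\uparrow$ and two children. Take $V=\mathbb T\times\mathbb Z$. Join $(x,i)$ to each of $(x^\uparrow,i\pm1)$ by a bundle of $M$ parallel edges, and to $(y,i)$ by a single edge for each child $y$ of $x$. This digraph is transitive, and the downward edges show that $\Phi\ge1$.

Let $p=1/100$. Choose $M$ so large that the probability $1-(1-p)^M$ that a bundle contains an open edge exceeds the critical probability of the oriented square lattice. Fix a line $(x_t)_{t\in\mathbb Z}$ in $\mathbb T$ with $x_{t+1}=x_t^\uparrow$. The vertices $(x_t,i)$ with $t+i$ even form such a lattice, so $p>p_c$. Below, $c$ and $C$ are positive constants that do not depend on $L$.

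Let $v=(x_0,0)$ and $\Sigma=\{(x_t,i):0\le t\le L,\ |i|\le L\}$. Each lattice vertex in the triangle $|i|\le t\le L$ has an infinite open backward path in the lattice with probability at least $c$. Any such path meets one of the two sides $i=\pm t$. Hence, with probability at least $c$, at least $cL^2$ vertices of the triangle are reached from these sides within the triangle. Opening the $2L$ bundles along the sides and using Harris, we find that $v$ reaches at least $cL^2$ vertices within $\Sigma$ with probability at least $e^{-CL}$.

Let $W$ be the set of $(x,i)$ such that $|i|\le L$ and $x$ equals or descends from $x_L$. Let $Z$ be the set of vertices reached from $\Sigma$ by open paths inside $W$. It is independent of the edges inside $\Sigma$ and of the edges leaving $W$.

After its last visit to $\Sigma$, a path inside $W$ takes at least half of its steps downwards. So the expected number of vertices reached from a given vertex of $\Sigma$ by such a self-avoiding final segment of length $\ell$ is at most $4^\ell p^{\ell/2}\le2^{-\ell}$. It follows that $Z$ is finite almost surely.

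A vertex $(x,i)\in W$ has an edge leaving $W$ only if $x=x_L$ or $|i|=L$. The expected number of such vertices in $Z$ is therefore at most
\[
2L+1+\sum_{\ell\ge0}2(\ell+1)(L+1)2^{-\ell}\le CL.
\]
By Markov's inequality, all edges from $Z$ to $V\setminus W$ are closed with probability at least $e^{-CL}$, and in that case $K_v\subseteq Z$. By independence, $\bP_p(cL^2\le|K_v|<\infty)\ge e^{-CL}$ for every $L$. Thus $\zeta(p)=0$.
\end{proof}

\section{Closing remarks and open problems}\label{sec:closing}

\subsection{The rate under rooted expansion}

Our two theorems do not quite meet. If $\Phi=0<h$ then $\|T_p\|=\chi(p)$, so the proof of Theorem~\ref{thm:main} does not apply, and we obtain only the larger exponent of Theorem~\ref{thm:dichotomy}. We have also made no attempt to optimize the dependence of $c$ on $\Phi$.

\begin{question}
Does every unimodular transitive digraph with $h>0$ satisfy $\zeta(p)\ge c(p-p_c)^2$ for some $c=c(d,h)>0$?
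\end{question}

\subsection{Digraphs without expansion}

When $h=0$, Theorem~\ref{thm:dichotomy} shows that the decay is subexponential but does not identify its order. We were unable to prove the following directed form of the theorem of \cite{DERST}. Proposition~\ref{prop:example} shows that it would be false without unimodularity.

\begin{question}
Let $G$ be a unimodular transitive digraph and let $p>p_c$. Is there $c>0$ such that
\[
\bP_p(n\le|K_v|<\infty)\le\exp\Bigl(-c\min\bigl\{|\partial S|:S\text{ rooted},\ |S|\ge n\bigr\}\Bigr)
\]
for every $n\ge1$?
\end{question}

\end{document}
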